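\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\tf}{\mathsf{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title[Stability and instability of debonding fronts]{Global stability of straight fronts and instability of circular fronts for a dynamic debonding model in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

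\begin{abstract}
We study the peeling of a two-dimensional thin film, described by the wave equation on a domain that grows according to Griffith's criterion, without symmetry assumptions. We prove that steady peeling is asymptotically stable at every subsonic speed. Small, compactly supported perturbations of the initial state, of the load and of the toughness produce a unique global classical solution, whose front returns to the straight one at the rate $t^{-1/2}$, up to a logarithmic factor. We then show that collapsing circular fronts are unstable: arbitrarily small smooth perturbations make the classical solution break down before the film is completely debonded.
\end{abstract}

\maketitle

\noindent{\bf 2020 Mathematics Subject Classification:} 35R35, 35L05, 35L72, 35B35, 35B44, 74K35.

\section*{Introduction}

Models of dynamic fracture couple a wave equation with an energy criterion that decides how its domain evolves. Existence theorems usually require some constraint on the geometry of the crack, see for instance \cite{DMLT}. The same coupling appears in a simpler form when a thin film is pulled off a rigid substrate \cite{Freund}. The displacement of the detached part solves the wave equation and vanishes on the debonding front, which may advance only where the energy release rate equals the toughness of the glue.

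This problem is well understood when it reduces to one space variable. Straight fronts were studied in \cite{KO,DMC,DMLN,RN}. Circular fronts were treated by Lazzaroni, Molinarolo and Solombrino \cite{LMS}, who proposed their result as a first step towards evolutions with broken symmetry. The criterion for a general front was formulated in \cite{LMRS}, where well posedness was left open. In the mechanics of fracture, perturbations of a straight moving front have been analysed at the linearised level: they travel along the front as waves, which in the scalar model decay slowly \cite{RBK,RF}. It is therefore natural to ask whether the symmetric solutions describe the long-time behaviour of nearby evolutions of the full nonlinear problem.

We answer this question for both geometries, and the two answers are opposite. Consider first a film on a half-plane whose edge is lifted at constant speed. There is an explicit solution with a straight front $x_1=Vt$, where $V\in(0,1)$. Our main result (Theorem \ref{thm:main}) states that every small, smooth, compactly supported perturbation of the initial state, of the load and of the toughness generates a unique classical solution for all times. Its front is a graph $x_1=\ell(t,x_2)$, and
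\[
|\ell(t,x_2)-Vt|\le C\e\,t^{-1/2}\log^3(2+t),
\]
where $\e$ is the size of the perturbation. The same bound holds for the derivatives and for the perturbation of the displacement. To our knowledge this is the first global existence theorem for classical solutions of the model that requires no symmetry.

Once the front is flattened, the problem is a quasilinear wave equation with quadratic nonlinearity in two space dimensions. Already in the whole plane, such equations have global small solutions only under structural conditions \cite{Alinhac}; compare also the stability of timelike minimal planes \cite{Brendle,Lindblad}. Here there is moreover a fully nonlinear boundary condition of Neumann type, and waves are reflected infinitely often between the edge and the front. These two walls move relative to each other, so that neither time translations nor Lorentz boosts preserve the domain.

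Our proof uses a foliation by hyperboloids, an idea that goes back to Klainerman \cite{Klainerman}, see also \cite{LM}. The leaves are chosen so that the steady debonded region becomes a fixed strip in the hyperbolic plane. We flatten the front along its \emph{Lorentzian} normal, and only in a layer of unit \emph{hyperbolic} thickness. With these two choices the nonlinear terms carry a factor that decays exponentially in the new time variable, uniformly along the front, and a single energy estimate gives global existence. The other tools are classical: the hodograph transform \cite{KN}, differentiation in time combined with elliptic regularity \cite{DH,SN,Koch}, and the exchange of Neumann and Dirichlet conditions under a normal derivative, used for waveguides in \cite{MS}.

We then turn to the radial solutions of \cite{LMS}, in which a bonded disk shrinks to a point. Under a positivity condition on the data, the front approaches the wave speed so quickly that opposite arcs can no longer influence each other. An arbitrarily small smooth change of the velocity then makes one arc collapse while the opposite one keeps a positive radius, unless the solution has become singular even earlier (Theorem \ref{thm:inst}). In particular, smooth data need not generate classical solutions up to complete debonding.

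Throughout the paper friction is neglected, and the fronts we construct never stop. Perturbations of the straight front that do not decay in $x_2$, and the regularity of fronts that arrest and restart, are not covered.

\section{The coupled problem}\label{sec:model}

\subsection{Classical solutions}
The film occupies a closed set $S$, which is either the half-plane $\{x_1\ge0\}$ or a disk $\{|x|\le L\}$. It is loaded on the edge $\partial S$. We write
\[
\Box u:=u_{tt}-\Delta u,\qquad \lp{du}{dv}:=\nabla u\cdot\nabla v-u_tv_t .
\]
The force $f$, the toughness $\kappa>0$ and the load $w$ are smooth functions. In the physical problem $f=0$ and $\kappa=\kappa(x)$, but it will be useful to let both depend on $(t,x)$.

\begin{defin}\label{def:sol}
A classical solution in a time interval $I$ is a pair $(u,\cO)$ with the following properties.
\begin{enumerate}
\item The debonded region $\cO$ is relatively open in $I\times S$ and contains $I\times\partial S$. Its relative boundary $\Gamma$, the front, is a $C^2$ surface with $\cO$ on one side. The time sections of $\Gamma$ are curves moving with outward normal speed $\omega\in[0,1)$.
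\item $u\in C^2(\overline\cO)$, $\ \Box u=f$ in $\cO$, $\ u=w$ on $I\times\partial S$, and $u=0$ on $\Gamma$.
\item Griffith's criterion holds at every point of $\Gamma$:
\begin{equation}\label{griffith}
\mathcal G:=\tfrac12(1-\omega^2)|\nabla u|^2\le\kappa,\qquad(\mathcal G-\kappa)\,\omega=0 .
\end{equation}
\end{enumerate}
\end{defin}

This is the local criterion of \cite{LMRS}. Since $u=0$ on $\Gamma$, we have $|u_t|=\omega|\nabla u|$ there. Hence, where the front moves, \eqref{griffith} is the Lorentz invariant condition
\begin{equation}\label{bern}
\lp{du}{du}=2\kappa\quad\text{on }\Gamma .
\end{equation}
The uniqueness properties that we need are proved in Appendix \ref{app}.

\subsection{Steady peeling and its perturbations}\label{sec:data}
Let $S=\{x_1\ge0\}$. Dividing $u$ by a constant, we normalise a constant toughness to $\kappa=\frac12$. For the load $w=at$, with $a=\sinh\sigma_0>0$, the steady solution is
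\begin{equation}\label{steady}
\bar u(t,x):=t\sinh\sigma_0-x_1\cosh\sigma_0,\qquad 0\le x_1\le Vt,\qquad V:=\tanh\sigma_0 .
\end{equation}
Every speed $V\in(0,1)$ arises in this way. We regard $\bar u$ as an affine function on $\R^3$.

Fix $t_0>0$ and $R_0>0$. Let $v_0,v_1,k,b\in C^\infty_c(\R^2)$ be small and supported in the ball of radius $R_0$. We consider the problem for $t\ge t_0$ with $f=0$ and
\begin{equation}\label{data}
u(t_0,\cdot)=\bar u(t_0,\cdot)+v_0,\qquad u_t(t_0,\cdot)=a+v_1,\qquad \kappa=\tfrac12+k(x),\qquad w=at+b(t,x_2).
\end{equation}
The initial debonded region is $\{x\in S\,|\,\bar u(t_0,x)+v_0(x)>0\}$, so the initial front is in general curved.

Let $v^\flat$ be the solution of $\Box v^\flat=0$ in $\R^3$ with Cauchy data $(v_0,v_1)$ at time $t_0$. We call the data \emph{compatible} if $\bar u+v^\flat$ satisfies the boundary conditions to infinite order at $t=t_0$. This means that the functions
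\begin{equation}\label{compat}
(\bar u+v^\flat-w)\big|_{x_1=0},\qquad \big(\lp{d(\bar u+v^\flat)}{d(\bar u+v^\flat)}-2\kappa\big)\big|_{\bar u+v^\flat=0}
\end{equation}
vanish with all their derivatives at $t=t_0$. These are the usual necessary conditions for the existence of a smooth solution with a moving front.

\section{Reformulation on a fixed domain}\label{sec:fixed}

We first study an auxiliary problem in which the film is in the steady state for small $t>0$ and is perturbed afterwards. The load is $w=at$, the force is $f(t,x)$, and the toughness is $\frac12+k(t,x)$. Here $f$ and $k$ are smooth and supported in a fixed compact set $Q\subset(0,\infty)\times\R^2$. We fix an integer $N\ge2$ and put
\[
l:=N+3,\qquad \e:=\|f\|_{C^{l+2}}+\|k\|_{C^{l+2}} .
\]
Constants may depend on $a$, $Q$ and $N$.

\subsection{Hyperbolic coordinates}
On the wedge $\cW:=\{t>0,\ 0\le x_1\le Vt\}$ we set
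\[
t=\tau\cosh(\sigma_0-\sigma),\qquad x_1=\tau\sinh(\sigma_0-\sigma),\qquad \tau>0,\quad 0\le\sigma\le\sigma_0 .
\]
The steady front is $\{\sigma=0\}$, the edge is $\{\sigma=\sigma_0\}$, and $\tau\le t\le\tau\cosh\sigma_0$. The Minkowski metric is $-d\tau^2+\tau^2d\sigma^2+dx_2^2$ and $\bar u=\tau\sinh\sigma$. The Minkowski gradient of $\bar u$ is the constant vector field
\begin{equation}\label{n}
\nn=-\sinh\sigma\,\partial_\tau+\tau^{-1}\cosh\sigma\,\partial_\sigma,\qquad \nn\bar u=1 .
\end{equation}

Let $Q'$ be the compact set of points of $\cW$ at distance at most $\frac12\min_Qt$ from $Q$. Choose $\tau_0\ge1$ and $\tau_1>0$ such that $\tau>\tau_1$ and $\tau+\tau_0-|x_2|>1$ on $Q'$. Define $s$ and $\theta$ by
\[
T:=\tau+\tau_0=\rho\cosh\theta,\qquad x_2=\rho\sinh\theta,\qquad\rho=e^s .
\]
All perturbations will be supported in the set
\[
\cK:=\{\tau\ge\tau_1,\ |\theta|\le s\}\supset Q' .
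\]
On $\cK$ the variable $s$ is bounded below by a positive constant, and $\cosh\theta\le\rho\le T$. With $\mu:=T/\tau$, the metric becomes
\[
\rho^2\big(-ds^2+d\theta^2+\mu^{-2}\cosh^2\theta\,d\sigma^2\big).
\]
The space variable $y=(\theta,\sigma)$ ranges in $D:=\R\times(0,\sigma_0)$. With the metric $d\theta^2+\cosh^2\theta\,d\sigma^2$, this is a strip between two geodesics of the hyperbolic plane. We use the measure and the vector field
\[
d\nu:=\cosh\theta\,d\theta\,d\sigma,\qquad \partial_\perp:=(\cosh\theta)^{-1}\partial_\sigma .
\]
The Minkowski volume element is $\rho^3\mu^{-1}d\nu\,ds$.

We write $Z^I$ for a product of $|I|$ of the fields $\partial_s,\partial_\theta,\partial_\perp$. Let $\cB$ be the class of smooth functions $g$ on $[0,\infty)\times\overline D$ such that every $Z^Ig$ is bounded. For $\tau<\tau_1$ we redefine $\mu$, so that it is a smooth function of $T\in[1,\infty)$ with $\mu\ge1$. Since $T\ge e^s$, we then have
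\begin{equation}\label{mu}
\mu,\ \mu^{-1},\ e^s\partial_s\mu\in\cB .
\end{equation}
On $\cK$,
\begin{equation}\label{fields}
\rho\,\partial_\tau=\cosh\theta\,\partial_s-\sinh\theta\,\partial_\theta,\qquad
\rho\,\partial_{x_2}=\cosh\theta\,\partial_\theta-\sinh\theta\,\partial_s,\qquad
\rho\,\tau^{-1}\partial_\sigma=\mu\,\partial_\perp .
\end{equation}
As $\cosh\theta\le\rho$ there, each Cartesian derivative of order $r$ is on $\cK$ a combination, with bounded coefficients, of the $Z^I$ with $|I|\le r$.

\subsection{Change of unknown}
Let $\zeta$ be a smooth function of $\sigma\cosh\theta$ with values in $[0,1]$, equal to $1$ for $\sigma\cosh\theta\le\sigma_0/4$ and to $0$ for $\sigma\cosh\theta\ge\sigma_0/2$. Then $\zeta\in\cB$. Given a function $\varphi$ on $\cW$ supported in $\cK$, we put $q:=\zeta\varphi$ and define $X$ and $u$ by
\begin{equation}\label{X}
X(Y):=Y-q(Y)\,\nn,\qquad u(X(Y)):=\bar u(X(Y))+\varphi(Y),\qquad Y\in\cW .
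\end{equation}
The lines parallel to $\nn$ cut $\cW$ in segments joining the steady front to the edge. If $\varphi$ is small in $C^1$, then $X$ is monotone on each of these segments. It is thus a diffeomorphism of $\cW$ onto a region $\overline\cO$ bounded by the edge and by $\Gamma:=X(\{\sigma=0\})$. On $\Gamma$ we have $u=-\varphi+\varphi=0$. On the edge, $u=at$ if $\varphi=0$ there.

Finally we rescale, writing
\begin{equation}\label{psi}
\varphi=(\mu/\rho)^{1/2}\psi=\tau^{-1/2}(\cosh\theta)^{1/2}\,\psi\quad\text{on }\cK,
\end{equation}
and we set
\[
j\psi:=\big(\partial_s\psi,\ \partial_\theta\psi+\tfrac12\tanh\theta\,\psi,\ \partial_\perp\psi,\ \psi\big),\qquad
A:=\operatorname{diag}\Big(-1,\,1,\,\mu^2,\,\frac{\mu^2}{4\cosh^2\theta}\Big).
\]
Note that $j$ commutes with $\partial_s$ and $\partial_\sigma$. A \emph{test function} is an element of $C_c^\infty((0,\infty)\times\overline D)$, and integrals without further specification are taken with respect to $d\nu\,ds$.

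\begin{lemma}\label{lem:struct}
There are $c>0$ and a smooth function
\begin{equation}\label{N}
\cN(s,y,p)=\rho^3\cN_1(s,y,\rho^{-3/2}p)+\cN_2(s,y,p),\qquad p\in\R^4,\ |p|\le c\rho^{1/2},
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $\cN_1(s,y,\xi)=O(|\xi|^3)$, and all the derivatives $Z^I\partial_\xi^J\cN_1$ are bounded for $|\xi|\le c$.
\item[(ii)] $\cN_2$ vanishes outside $Q'$, and its derivatives of order at most $l+2$ are bounded by $C\e$.
\item[(iii)] Let $\psi\in C^2$ be supported in $\cK$, vanish on the edge, and satisfy $|j\psi|\le c\rho^{1/2}$. Suppose that
\begin{equation}\label{E}
\int\big(Aj\psi+\cN_p(s,y,j\psi)\big)\cdot j\chi=0
\end{equation}
for all test functions $\chi$ vanishing on the edge. Then the function $u$ given by \eqref{X} and \eqref{psi} solves $\Box u=f$ and satisfies \eqref{bern}.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{fields}, the bound $|j\psi|\le c\rho^{1/2}$ gives $\|\varphi\|_{C^1}+\|q\|_{C^1}\le Cc$, so \eqref{X} makes sense for small $c$. Let $v:=u-\bar u$ and consider the action
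\[
\int_\cO\big(\tfrac12\lp{du}{du}+\kappa-fu\big)\,dX
\]
under compactly supported variations $\delta\varphi$ that vanish on the edge. At a fixed point $X$ we have $\delta u=(1+\zeta\,\nn v)\,\delta\varphi$, and the front is displaced by $-\delta\varphi\,\nn$. Along $\Gamma$, the Minkowski gradient of $u$ equals $(\lp{du}{du}/\nn u)\,\nn$ up to a tangent vector, and $\delta u=(\nn u)\,\delta\varphi$. Hence the first variation is
\[
\int_\cO(\Box u-f)(1+\zeta\,\nn v)\,\delta\varphi\,dX+\int_\Gamma\big(\kappa-\tfrac12\lp{du}{du}\big)\,\delta\varphi\,d\Sigma,
\]
where $d\Sigma$ is the positive measure on $\Gamma$ obtained by contracting the volume form with $\nn$. Since $1+\zeta\,\nn v>0$, critical points solve $\Box u=f$ and \eqref{bern}. It remains to express the action in terms of $\psi$.

We have $\frac12\lp{du}{du}+\frac12=\frac12\lp{dv}{dv}+\nn u$. The term $\nn u$ has no variation, since its integral along each segment parallel to $\nn$ is the prescribed value of $u$ on the edge. The Jacobian of $X$ is $1-\nn q$, and
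\[
dv\circ X=d\varphi+\frac{\nn\varphi}{1-\nn q}\,dq .
\]
The Lagrangian on $\cW$ is therefore $\frac12\lp{d\varphi}{d\varphi}+L_1+L_2$, where
\begin{align*}
L_1&:=-\tfrac12(\nn q)\lp{d\varphi}{d\varphi}+(\nn\varphi)\lp{d\varphi}{dq}+\frac{(\nn\varphi)^2\lp{dq}{dq}}{2(1-\nn q)},\\
L_2&:=(1-\nn q)\big[k\circ X-(f\circ X)(\bar u-q+\varphi)\big].
\end{align*}

With $\Psi:=\tau^{1/2}\varphi=(\cosh\theta)^{1/2}\psi$ we find
\[
\tau\lp{d\varphi}{d\varphi}=-\Psi_\tau^2+\Psi_{x_2}^2+\tau^{-2}\big(\Psi_\sigma^2+\tfrac14\Psi^2\big)+\partial_\tau\big(\Psi^2/(2\tau)\big).
\]
The last term has no variation, because $\partial_\tau$ is tangent to both walls. Since $d\tau\,dx_2=\rho^2ds\,d\theta$ and $\rho/\tau=\mu/\cosh\theta$, the quadratic part of the action is $\frac12\int Aj\psi\cdot j\psi$.

Put $\xi:=\rho^{-3/2}j\psi$. The components of $d\varphi$ and $dq$ in the orthonormal frame $\rho^{-1}(\partial_s,\partial_\theta,\mu\partial_\perp)$ are linear in $\xi$, with coefficients in $\cB$. By \eqref{n} and \eqref{fields},
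\begin{equation}\label{key}
\rho\,\nn=-\sinh\sigma\,(\cosh\theta\,\partial_s-\sinh\theta\,\partial_\theta)+\mu\cosh\sigma\,\partial_\perp .
\end{equation}
These coefficients are bounded, with all their derivatives $Z^I$, in the layer $\{\sigma\cosh\theta\le\sigma_0\}$. Every term of $L_1$ contains a derivative of $q$, and hence is supported in the inner half of this layer. Thus $\cN_1:=\mu^{-1}L_1$ is a function of $(s,y,\xi)$ that satisfies (i). For small $c$, the function $\cN_2:=\rho^3\mu^{-1}L_2$ satisfies (ii).

The Euler--Lagrange equations of the two forms of the action agree on $\cK$. Outside $\cK$ both are trivially satisfied, so the redefinition of $\mu$ has no effect. This proves (iii).
\end{proof}

\begin{rem}
The bound on \eqref{key} is the reason for our choices. If the front were flattened along $\partial_{x_1}$, or in a layer of fixed width in $\sigma$, unbounded factors $\cosh\theta$ would appear in $\cN_1$. On $\cK$ such factors can be comparable to $\rho$.
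\end{rem}

\subsection{The linear problem}
Let $\|\cdot\|$ be the norm of $L^2(D,\nu)$, and define $W^{r,2}(D)$ by means of $\partial_\theta$ and $\partial_\perp$. We put
\[
|g|_r(s):=\sum_{|I|\le r}\|Z^Ig(s,\cdot)\| .
\]
Near a point $(\theta_*,\sigma_*)$ use the coordinates $(\theta-\theta_*,(\sigma-\sigma_*)\cosh\theta_*)$. On balls of a fixed radius, the fields $\partial_\theta,\partial_\perp$ and the density of $\nu$ are then uniformly smooth and nondegenerate. The walls are straight lines at distance at least $\sigma_0$. Summing over a cover with bounded overlap, we obtain on $D$ the usual elliptic estimates and the embeddings $W^{1,2}\subset L^4$ and $W^{2,2}\subset L^\infty$. In particular,
\begin{equation}\label{prod}
\|Z^Ig\,Z^Jh\|\le C|g|_r|h|_{r'}\qquad\text{if }|I|\le r,\ |J|\le r',\ |I|+|J|\le r+r'-2 .
\end{equation}
So $|\cdot|_r$ is an algebra norm for $r\ge2$. If $\Lambda(s,y,\xi)=O(|\xi|^d)$ with $d\ge1$ has bounded derivatives, then
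\begin{equation}\label{comp}
|\Lambda(\cdot,g)|_r\le C|g|_r^d\qquad\text{for }r\ge2\text{ and }|g|_r\text{ small}.
\end{equation}

Fix one of the two walls, which we call the Dirichlet wall. Given a symmetric matrix field $B$ and a field $F$ with values in $\R^4$, we put $H:=A+B$ and look for $U$, vanishing on the Dirichlet wall, such that
\begin{equation}\label{L}
\int HjU\cdot j\chi=\int F\cdot j\chi\qquad\text{for all test functions $\chi$ vanishing on that wall.}
\end{equation}

\begin{lemma}\label{lem:lin}
For every $r\ge3$ there are $\delta,C>0$ with the following properties. Let $B$ be smooth and supported in $\cK$, with $|B|_{r-1}+|\partial_sB|_{r-1}\le\delta e^{-s}$.
\begin{enumerate}
\item[(i)] If $U\in W^{r+1,2}_{\rm loc}$ and $F\in W^{r,2}_{\rm loc}$ are supported in $\cK$ and satisfy \eqref{L}, then
\begin{align}
\|jU(s)\|&\le C(1+s)^2\int_0^s\|\partial_sF\|\,ds',\label{low}\\
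|U|_r(s)&\le C(1+s)^2\int_0^s|\partial_sF|_{r-1}\,ds'.\label{high}
\end{align}
\item[(ii)] If $F$ is smooth and supported in $\cK$, then \eqref{L} has a smooth solution supported in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
An index $0$ denotes the first component of a vector or matrix, and a prime denotes the other three. Equation \eqref{L} says that, for fixed $s$ and every $\chi\in W^{1,2}(D)$ vanishing on the Dirichlet wall,
\begin{equation}\label{slice}
\int_D\big[-\partial_s(HjU-F)^0\,\chi+(HjU-F)'\cdot j'\chi\big]\,d\nu=0 .
\end{equation}

\emph{Energy estimate.} Taking $\chi=U_s$ and using the symmetry of $H$, we get
\begin{equation}\label{energy}
\frac{d}{ds}\int_D\Big[-\tfrac12H^{00}U_s^2+\tfrac12H'j'U\cdot j'U-F'\cdot j'U\Big]d\nu
=\int_D\Big[\tfrac12(\partial_sH)jU\cdot jU-\partial_sF\cdot jU\Big]d\nu .
\end{equation}
Let $M(s)^2$ be the supremum over $[0,s]$ of $\int_D(U_s^2+A'j'U\cdot j'U)\,d\nu$. Then $\|U\|\le sM$, so $\|jU\|\le C(1+s)M$. Pointwise, $|B|\le C\delta e^{-s}$, and $|\partial_sH|\le Ce^{-s}$ by \eqref{mu}. Moreover $\|F(s)\|\le\int_0^s\|\partial_sF\|\,ds'$. We integrate \eqref{energy}, absorb the term containing $B$ for small $\delta$, and divide by $M(s)$. This gives
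\[
M(s)\le C\int_0^se^{-s'}(1+s')^2M(s')\,ds'+C(1+s)\int_0^s\|\partial_sF\|\,ds' .
\]
The kernel is integrable, so Gronwall's lemma yields \eqref{low}.

\emph{Time derivatives.} For $i\le r-1$, the function $\partial_s^iU$ solves \eqref{L} with $F_i:=\partial_s^iF-[\partial_s^i,H]\,jU$. The derivative of the commutator is a sum of terms $\partial_s^{i_1}H\,\partial_s^{i_2}jU$ with $i_1\ge1$ and $i_1+i_2\le r$. By \eqref{mu} and \eqref{prod}, their norms are at most $Ce^{-s}|U|_r$. Therefore
\begin{equation}\label{time}
\sum_{i\le r-1}\|j\partial_s^iU(s)\|\le C(1+s)^2\int_0^s\big(|\partial_sF|_{r-1}+e^{-s'}|U|_r\big)\,ds' .
\end{equation}

\emph{Space derivatives.} Put $\widehat F:=F-BjU$. Differentiating \eqref{slice} $i$ times in $s$, we see that $\partial_s^iU$ solves the elliptic problem
\[
\int_DA'j'\partial_s^iU\cdot j'\chi\,d\nu=\int_D\Big[\big(\partial_s^i\widehat F'-[\partial_s^i,A']j'U\big)\cdot j'\chi-\big(\partial_s^{i+2}U+\partial_s^{i+1}\widehat F^0\big)\chi\Big]d\nu .
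\]
It carries a Dirichlet condition on one wall and a conormal condition on the other. For $2\le m\le r$ and $i\le m-2$, elliptic regularity gives
\[
\|\partial_s^iU\|_{W^{m-i,2}}\le C\big(\|\partial_s^{i+2}U\|_{W^{m-i-2,2}}+|\widehat F|_{m-1}+|U|_{m-1}\big).
\]
By downward induction on $i$ we get $|U|_m\le C(\|j\partial_s^{m-1}U\|+|\widehat F|_{m-1}+|U|_{m-1})$. By induction on $m$,
\[
|U|_r\le C\sum_{i\le r-1}\|j\partial_s^iU\|+C|F|_{r-1}+C\delta|U|_r .
\]
We absorb the last term and insert \eqref{time} and the bound $|F|_{r-1}\le\int_0^s|\partial_sF|_{r-1}\,ds'$. Gronwall's lemma, applied to $(1+s)^{-2}|U|_r$, proves \eqref{high}.

\emph{Existence.} Apply the Galerkin method to \eqref{slice}, with zero data at $s=0$. The approximate solutions and their $s$-derivatives satisfy \eqref{energy}, with $F_i$ in place of $F$. By induction on $i$ and Gronwall's lemma, all their $s$-derivatives are bounded in $W^{1,2}(D)$ on bounded time intervals. The limit thus belongs to $C^\infty([0,\infty);W^{1,2}(D))$. Elliptic regularity for $H'$ raises the space regularity one step at a time, so $U$ is smooth.

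If $(s_*,\theta_*,\sigma_*)\notin\cK$, the set $\{|\theta-\theta_*|\le s_*-s\}$ does not meet $\cK$. In this set $B=0$ and $F=0$, and the principal part of the equation is $\partial_s^2-\partial_\theta^2-\mu^2\partial_\perp^2$. The standard local energy inequality shows that $U=0$ there.
\end{proof}

\section{Evolution of a nearly straight front}\label{sec:straight}

We now solve \eqref{E}. A direct iteration would lose a derivative in the boundary condition, so we iterate on the equation satisfied by $\partial_s\psi$.

\begin{prop}\label{prop:exist}
For small $\e$ there is a solution $\psi\in W^{l,2}_{\rm loc}$ of \eqref{E}, supported in $\cK$ and vanishing on the edge, such that
\begin{equation}\label{psibound}
|\psi|_l(s)\le C\e(1+s)^3 .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be smooth, supported in $\cK$ and zero on the edge. Then $\psi:=\int_0^sU\,ds'$ has the same properties. Put
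\[
[U](s):=\sup_{s'\le s}\,(1+s')^{-2}|U|_l(s'),
\]
and suppose that this function is uniformly small. Then $|\psi|_l\le C(1+s)^3[U]$, and in particular $|j\psi|\le c\rho^{1/2}$. Define
\[
B[U]:=\cN_{pp}(s,y,j\psi),\qquad F[U]:=-(\partial_sA)j\psi-\cN_{ps}(s,y,j\psi).
\]
Both are smooth and supported in $\cK$. The function $\xi:=\rho^{-3/2}j\psi$ satisfies
\begin{equation}\label{xi}
|\xi|_{l-1}+|\partial_s\xi|_{l-1}\le Ce^{-3s/2}(1+s)^3[U].
\end{equation}
By \eqref{N}, the contribution of $\cN_1$ to $B[U]$ is $\partial_\xi^2\cN_1(s,y,\xi)=O(|\xi|)$. Its contribution to $F[U]$ has the form $\rho^{3/2}\Lambda(s,y,\xi)$, where $\Lambda=O(|\xi|^2)$ has bounded derivatives. The contributions of $\cN_2$ are of size $\e$ and have fixed compact support. From \eqref{mu}, \eqref{comp} and \eqref{xi} we obtain
\begin{align*}
|B[U]|_{l-1}+|\partial_sB[U]|_{l-1}&\le Ce^{-s}\big([U]+\e\big),\\
|\partial_sF[U]|_{l-1}&\le Ce^{-s}(1+s)^3[U]+Ce^{-3s/2}(1+s)^6[U]^2+C\e e^{-s}\le Ce^{-s/2}\big([U]+\e\big).
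\end{align*}
Let $\mathcal SU$ be the solution of \eqref{L} with $B=B[U]$ and $F=F[U]$, the edge being the Dirichlet wall. By Lemma \ref{lem:lin},
\[
[\mathcal SU](s)\le C_1\int_0^se^{-s'/2}\big([U](s')+\e\big)\,ds' .
\]
Hence $\mathcal S$ preserves the set of those $U$ for which
\[
[U](s)\le\e\Big(\exp\Big(C_1\int_0^se^{-s'/2}ds'\Big)-1\Big)\qquad\text{for all }s .
\]
In this set $[U]\le\e e^{2C_1}$, so the smallness assumed above holds when $\e$ is small.

Let $U_1,U_2$ belong to this set. The difference $\mathcal SU_1-\mathcal SU_2$ solves \eqref{L} with $B=B[U_1]$ and
\[
F=F[U_1]-F[U_2]-\big(B[U_1]-B[U_2]\big)\,j\mathcal SU_2 .
\]
Since $l\ge5$, the functions $U_i$ and $\mathcal SU_i$ are bounded in $C^2$ on each interval $[0,s_1]$. Thus $\|\partial_sF(s)\|\le C(s_1)\sup_{[0,s]}\|j(U_1-U_2)\|$ there. By \eqref{low},
\[
\sup_{[0,s]}\|j(\mathcal SU_1-\mathcal SU_2)\|\le C(s_1)\int_0^s\sup_{[0,s']}\|j(U_1-U_2)\|\,ds',\qquad s\le s_1 .
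\]
As in Picard's theorem, the iterates $\mathcal S^n0$ converge in this norm for every $s_1$. By interpolation they converge in $C^2_{\rm loc}$. The limit $U$ satisfies $|U|_l\le C\e(1+s)^2$ for a.e.\ $s$, which gives \eqref{psibound} for $\psi=\int_0^sU\,ds'$.

In the limit, \eqref{L} reads
\[
\int\partial_s\big(Aj\psi+\cN_p(s,y,j\psi)\big)\cdot j\chi=0 .
\]
The expression in parentheses vanishes for $s$ near $0$. Replacing $\chi$ by $\int_s^\infty\chi\,ds'$, cut off near $s=0$, and integrating by parts, we obtain \eqref{E}.
\end{proof}

The bound \eqref{psibound} only gives $|\varphi|\le C\e\rho^{-1/2}(1+s)^3$, and near the boundary of $\cK$ the variable $\rho$ is of order $t^{1/2}$. To recover the rate $t^{-1/2}$ we use the field $\partial_\sigma$. It commutes with the linear equation, although it is transversal to the walls.

\begin{lemma}\label{lem:decay}
The solution of Proposition \ref{prop:exist} satisfies
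\[
(\cosh\theta)^{1/2}|Z^I\psi|\le C\e(1+s)^3\qquad\text{for }|I|\le N .
\]
\end{lemma}

\begin{proof}
Put $G:=-\cN_p(s,y,j\psi)$, and let $G^\perp$ be its third component. By \eqref{N}, \eqref{comp} and \eqref{psibound}, we have $|G|_{l-1}\le C\e e^{-3s/2}(1+s)^6$. Let $j^*$ be the formal adjoint of $j$, and define
\[
g:=\cosh\theta\;j^*G,\qquad h:=\mu^{-2}\cosh\theta\;G^\perp .
\]
Since $G$ is supported in $\cK$, where $\cosh\theta\le e^s$,
\begin{equation}\label{gh}
|g|_{l-2}+|h|_{l-1}\le C\e e^{-s/4}.
\end{equation}

The function $\psi$ is of class $C^3$, and \eqref{E} means that $j^*Aj\psi=j^*G$, with $\mu^2\partial_\perp\psi=G^\perp$ on the wall $\{\sigma=0\}$. As $A$ does not depend on $\sigma$, it follows that
\[
j^*Aj(\partial_\sigma\psi)=\partial_\perp g,\qquad\partial_\sigma\psi=h\ \text{ on }\{\sigma=0\}.
\]
On the edge $\psi=0$, so the equation reduces there to $-\mu^2\partial_\perp^2\psi=j^*G$. In other words, $\mu^2\partial_\perp(\partial_\sigma\psi)=-g$ on the edge. Integrating by parts, we find that $U:=\partial_\sigma\psi-h$ vanishes on $\{\sigma=0\}$ and satisfies
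\[
\int AjU\cdot j\chi=-\int g\,\partial_\perp\chi-\int Ajh\cdot j\chi
\]
for all test functions $\chi$ vanishing on $\{\sigma=0\}$. We apply Lemma \ref{lem:lin}(i) with $B=0$ and $r=l-2=N+1$, the Dirichlet wall now being $\{\sigma=0\}$. By \eqref{gh},
\[
|\partial_\sigma\psi|_{N+1}\le C\e(1+s)^2 .
\]

A function $\Psi$ on $\R\times(0,\sigma_0)$ is bounded pointwise by the $L^2(d\theta\,d\sigma)$ norms of $\Psi$, $\Psi_\theta$, $\Psi_\sigma$ and $\Psi_{\theta\sigma}$. We take $\Psi=(\cosh\theta)^{1/2}Z^I\psi$. Since $\partial_\sigma$ commutes with $Z^I$, these norms are at most $C(|\psi|_{N+1}+|\partial_\sigma\psi|_{N+1})$.
\end{proof}

\begin{cor}\label{cor:aux}
For small $\e$, the auxiliary problem has a classical solution in $(0,\infty)$ that coincides with the steady one for $t\le\tau_1$. Its debonded region is $\cO=\{0\le x_1<\ell(t,x_2)\}$, the functions $u$ and $\ell$ are of class $C^N$, and for every $t>0$
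\begin{equation}\label{decay}
\sum_{|I|\le N}\Big(\sup_{0\le x_1\le\ell(t,x_2)}|\partial_{t,x}^I(u-\bar u)|+\sup_{x_2\in\R}|\partial_{t,x_2}^I(\ell-Vt)|\Big)\le C\e\,\frac{\log^3(2+t)}{(1+t)^{1/2}} .
\end{equation}
\end{cor}

\begin{proof}
On $\cK$ we have $1+s\le C\log(2+t)$, and $\tau$ is comparable to $1+t$. By \eqref{fields}, \eqref{psi} and Lemma \ref{lem:decay}, the Cartesian derivatives of $\varphi$ and $q$ of order at most $N$ are bounded by the right-hand side of \eqref{decay}. So $X$ is $C^N$-close to the identity, and $v=u-\bar u=\varphi\circ X^{-1}$ obeys the same bound. The surface $\Gamma$ is a graph $x_1=\ell(t,x_2)$, with
\[
(\ell-Vt)\cosh\sigma_0=v(t,\ell,x_2).
\]
Implicit differentiation completes the proof of \eqref{decay}.

The normal speed $\omega=\ell_t(1+\ell_{x_2}^2)^{-1/2}$ is within $C\e$ of $V$, so it lies in $(0,1)$. Hence \eqref{bern}, which holds by Lemma \ref{lem:struct}, implies \eqref{griffith}.
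\end{proof}

We can now prove the main result of the paper.

\begin{teo}\label{thm:main}
Let $a,t_0,R_0>0$ and let $N\ge2$ be an integer. There are $\e_0,C>0$ with the following property. Let $v_0,v_1,k,b$ be compatible data as in Section \ref{sec:data}, with
\[
\e:=\|v_0\|_{C^{N+9}}+\|v_1\|_{C^{N+9}}+\|k\|_{C^{N+9}}+\|b\|_{C^{N+9}}\le\e_0 .
\]
Then the debonding problem with $f=0$ and data \eqref{data} has a unique classical solution in $[t_0,\infty)$. Moreover:
\begin{enumerate}
\item the debonded region is $\{0\le x_1<\ell(t,x_2)\}$, and $u$ and $\ell$ are of class $C^N$;
\item the front never stops, and $|\omega-V|\le C\e$;
\item the estimate \eqref{decay} holds for all $t\ge t_0$.
\end{enumerate}
\end{teo}

\begin{proof}
We extend the problem to times before $t_0$, so that it starts from the steady state. Let $\eta(t)$ be a smooth function equal to $0$ for $t\le t_0/2$ and to $1$ for $t\ge3t_0/4$. For $0<t\le t_0$ put $u^\flat:=\bar u+\eta v^\flat$. By the energy estimate for free waves and the Sobolev embedding, $\|\eta v^\flat\|_{C^{N+7}}\le C\e$ for these times. The zero set of $u^\flat$ is a graph $x_1=\ell^\flat(t,x_2)$ close to the steady front. For $t\le t_0$ define
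\[
\hat f:=\Box u^\flat,\qquad \hat b:=(u^\flat-at)\big|_{x_1=0},\qquad \hat r(t,x_2):=\Big(\tfrac12\lp{du^\flat}{du^\flat}-\tfrac12-\eta k\Big)\Big|_{x_1=\ell^\flat(t,x_2)} .
\]
For $t\ge t_0$ put $\hat f:=0$, $\hat b:=b$ and $\hat r:=0$. By \eqref{compat} these three functions are smooth. They vanish for $t\le t_0/2$ and have compact support.

Let $\eta_1\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Let $\eta_2\in C^\infty_c(-Vt_0/4,Vt_0/4)$ satisfy $\eta_2(0)=1$. Set
\[
\hat k(t,x):=\eta_1(x_1-Vt)\big(\eta(t)k(x)+\hat r(t,x_2)\big),\qquad b^\sharp(t,x):=\eta_2(x_1)\,\hat b(t,x_2).
\]
The functions $\hat k$ and $\hat f-\Box b^\sharp$ are supported in a fixed compact subset of $(0,\infty)\times\R^2$, and their $C^{N+5}$ norms are at most $C\e$. We apply Corollary \ref{cor:aux} with this force and with the toughness $\frac12+\hat k$, and we add $b^\sharp$ to the resulting displacement. Since $b^\sharp$ vanishes near the front, we obtain a classical solution $(u,\cO)$ with force $\hat f$, load $at+\hat b$ and toughness $\frac12+\hat k$. It satisfies \eqref{decay}.

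For $t\le t_0$, the function $u^\flat$ on $\{0\le x_1<\ell^\flat\}$ is a classical solution of the same problem. Both solutions are steady for small $t$, so they coincide up to time $t_0$ by Corollary \ref{cor:uniq}. Thus $(u,\cO)$ has the prescribed initial state. For $t\ge t_0$ the force vanishes and the load is $at+b$. On the front, which stays in $\{|x_1-Vt|\le1\}$, the toughness is $\frac12+k$. This proves existence and (1)--(3). Uniqueness follows again from Corollary \ref{cor:uniq}.
\end{proof}

\begin{rem}
The theorem applies in particular to a straight front that runs into a weak localised inhomogeneity of the glue. The front crosses it without stopping and then straightens, with no permanent shift. The power $t^{-1/2}$ is the decay rate of free waves in the plane. We do not claim that the logarithm in \eqref{decay} is needed.
\end{rem}

\section{Evolution of a nearly circular front}\label{sec:circular}

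Let now $S=\{|x|\le L\}$, $f=0$ and $\kappa=\frac12$, and use polar coordinates $(r,\vartheta)$. At time $0$ the front is the circle $\{r=r_0\}$. The data $u_0,u_1$ and the load $w(t)$ are smooth, radial, and compatible to all orders on the front and on the edge.

By \cite[Theorem 3.6]{LMS}, there is a unique radial solution. Its displacement is continuous and belongs to $C^0(W^{1,2})\cap C^1(L^2)$, and its front is a circle $\{r=R(t)\}$ with $R$ Lipschitz. The solution exists either for all times or up to a time $T^*$ at which $R$ tends to $0$. The functions
\[
h:=r^{1/2}u,\qquad P:=h_t+h_r
\]
satisfy $h_{tt}-h_{rr}=h/(4r^2)$ and, by \cite[Section 2.3]{LMS},
\begin{equation}\label{radial}
P(t,r)=P_0(t+r)+\int_0^t\frac{h(t',t+r-t')}{4(t+r-t')^2}\,dt',\qquad
-\dot R=\max\Big\{0,\frac{P^2-R}{P^2+R}\Big\}.
\end{equation}
Here $P_0:=P(0,\cdot)$. The first formula holds for $t+r\le L$, and in the second $P$ is evaluated on the front.

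Thus the front moves initially if and only if $P_0(r_0)^2>r_0$. We assume that an inequality of this kind holds on a long enough interval: for some $p_0>\sqrt{r_0}$ and $r_1\le L$,
\begin{equation}\label{hyp}
u_0\ge0\ \text{ and }\ P_0\ge p_0\ \text{ on }[r_0,r_1],\qquad r_1>r_0+\frac{r_0^2}{p_0^2-r_0}.
\end{equation}
We use the characteristic coordinates $\alpha:=t+r$ and $\beta:=t-r$. Since the front is subsonic, $\alpha$ is increasing along it and can serve as a parameter.

\begin{lemma}\label{lem:radial}
Assume \eqref{hyp}. Then the film debonds completely at a time $T^*<r_1$, and the radial solution is a smooth classical solution in $[0,T^*)$ with $\omega>0$. In the debonded region, for $\alpha\le r_1$, we have $h\ge0$ and $P\ge p_0$. Along the front,
\begin{equation}\label{R2}
\frac{d(R^2)}{d\alpha}=R-P^2,\qquad T^*-\alpha\le\frac{R^2}{p_0^2-r_0}.
\end{equation}
At any time $t_1<T^*$, condition \eqref{hyp} holds again, with $r_0,r_1$ replaced by $R(t_1),\,r_1-t_1$.
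\end{lemma}

\begin{proof}
Consider the region $\{\alpha\le r_1\}$, where $P$ is continuous by \eqref{radial}. As long as $P>0$, the function $h$ increases along the lines $\beta=\text{const}$. These lines start on $\{t=0\}$ or on the front, so $h\ge0$. Then \eqref{radial} gives $P\ge p_0$. By continuity both inequalities persist.

It follows that the front moves, and \eqref{radial} gives $d(R^2)/d\alpha=R-P^2\le r_0-p_0^2$. So the quantity $\alpha+R^2/(p_0^2-r_0)$ is nonincreasing along the front. By \eqref{hyp} it stays below $r_1$. Hence the solution cannot exist for all times, and $R\to0$, $\alpha\to T^*<r_1$. This proves \eqref{R2} and the last assertion.

Smoothness follows by bootstrap along the characteristics. The function $P^-:=h_t-h_r$ solves $(\partial_t+\partial_r)P^-=h/(4r^2)$, and $P^-=-R/P$ on the front. On the edge, $P=2h_t-P^-$ with $h_t$ given. Suppose that $h$ and $R$ are of class $C^i$, with $i\ge0$. By \eqref{radial}, $P\in C^i$ near the front, and then $R\in C^{i+1}$. Integration along the characteristics gives $P^-\in C^i$ and then $P\in C^i$ everywhere; the compatibility conditions exclude jumps across the characteristics issuing from the two corners. Hence $h\in C^{i+1}$.
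\end{proof}

\begin{lemma}\label{lem:compare}
Assume \eqref{hyp}. Let $g_1\in C_c^\infty(r_0,T^*)$ be nonnegative and not identically zero. Then the radial solution with initial velocity $u_1+g_1(r)$ debonds completely at a time $\widetilde T<T^*$.
\end{lemma}

\begin{proof}
The new data satisfy \eqref{hyp} and are compatible. We mark the new solution with a tilde. Write the front as $\beta=\gamma(\alpha)$, and extend $h$ by zero for $\beta>\gamma(\alpha)$. In the coordinates $(\alpha,\beta)$, for $r_0\le\alpha<T^*$,
\begin{gather*}
P(\alpha,\beta)=P_0(\alpha)+\int_{-\alpha}^\beta\frac{h}{8r^2}\,d\beta',\qquad \gamma'=\frac{P(\alpha,\gamma)^2}{R}\ge1,\qquad R=\frac{\alpha-\gamma}2,\\
h(\alpha,\beta)=h_0(\beta)+\frac12\int_{\max\{r_0,-\beta\}}^\alpha P(\alpha',\beta)\,\mathbf 1_{\{\beta<\gamma(\alpha')\}}\,d\alpha' .
\end{gather*}
Here $h_0(\beta)$ is the initial value of $h$ at $r=-\beta$ if $\beta\le-r_0$, and is zero otherwise. It is the same for both solutions. The first formula extends $P$ beyond the front as a function independent of $\beta$.

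Work on a compact subinterval of $[r_0,\min\{T^*,\widetilde T\})$, where both radii are bounded below. Let $d(\alpha)$ be the supremum of $(\gamma-\tilde\gamma)_+$ and of $(h-\tilde h)_+$ over all points with first coordinate at most $\alpha$. Since $P_0\le\widetilde P_0$, we have $P-\widetilde P\le Cd$. Where $\gamma>\tilde\gamma$, we also have $\widetilde P(\alpha,\gamma)=\widetilde P(\alpha,\tilde\gamma)$, and therefore $\gamma'-\tilde\gamma'\le Cd$. It follows that
\[
(\gamma-\tilde\gamma)_+\le C\int_{r_0}^\alpha d\,d\alpha' .
\]
Since $\gamma'\ge1$, the same quantity bounds the measure of $\{\alpha'\le\alpha\,|\,\tilde\gamma(\alpha')\le\beta<\gamma(\alpha')\}$. By the formula for $h$, it then also bounds $(h-\tilde h)_+$. Gronwall's lemma gives $d=0$.

Thus $\tilde h\ge h\ge0$ and $\widetilde R\le R$ at equal values of $\alpha$. In particular $\widetilde T\le T^*$, and $\widetilde P(\alpha,\tilde\gamma)\ge P(\alpha,\gamma)+\alpha^{1/2}g_1(\alpha)$. By \eqref{R2},
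\[
\frac{d}{d\alpha}\big(R^2-\widetilde R^2\big)\ge2p_0\,\alpha^{1/2}g_1(\alpha).
\]
If $\widetilde T=T^*$, the function $R^2-\widetilde R^2$ would vanish at both ends of $[r_0,T^*]$, which contradicts this inequality.
\end{proof}

\begin{teo}\label{thm:inst}
Assume \eqref{hyp}, and let $t_1\in[0,T^*)$ be any time such that $R(t_1)\le p_0^2/169$. There is $g\in C_c^\infty(\{R(t_1)<|x|<L\})$ with the following property. For $\e>0$, restart the problem at time $t_1$ from the state of the radial solution, with the velocity $u_t(t_1,\cdot)$ replaced by $u_t(t_1,\cdot)+\e g$. Then there are $T_\e\in(t_1,T^*)$ and a positive function $R_\e$ on $[t_1,T_\e)$, tending to $0$ at $T_\e$, such that:
\begin{enumerate}
\item the perturbed problem has a smooth classical solution for a short time;
\item for every classical solution in an interval $[t_1,t_2)$ with $t_2\le T_\e$, the front at time $t$ contains the two arcs
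\[
\{r=R_\e(t),\ \cos\vartheta\ge\tfrac34\}\qquad\text{and}\qquad\{r=R(t),\ \cos\vartheta\le-\tfrac34\};
\]
\item there is no classical solution in $[t_1,T_\e]$.
\end{enumerate}
Thus either the classical solution breaks down before $T_\e$, or the curvature of its front blows up at $T_\e$ while another part of the front remains at distance at least $R(T_\e)>0$ from the origin.
\end{teo}

The condition on $t_1$ holds for all times close to $T^*$. It holds for $t_1=0$ if $p_0^2\ge169\,r_0$.

\begin{proof}
We translate time and divide $t$, $x$ and $u$ by $R(t_1)$. By Lemma \ref{lem:radial} we may then assume that $t_1=0$, $r_0=1$ and $p_0\ge13$. Take $g:=g_1(r)g_2(\vartheta)$, with $g_1$ as in Lemma \ref{lem:compare}. The function $g_2$ is smooth, equal to $1$ for $\cos\vartheta\ge\frac18$ and to $0$ for $\cos\vartheta\le-\frac18$. Let $R_\e$ and $T_\e<T^*$ be the radius and the final time of the radial solution with velocity $u_1+\e g_1$.

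The free wave with data $(0,\e g)$ needs a positive time to reach the front or the edge. Adding it to the radial solution proves (1).

To prove (2), consider either of the two radial solutions, and let $\widehat T$ be its final time. Let $\mathcal U$ be the part of its closed debonded region where $t<t_2$ and $\alpha<\widehat T$. At each point of $\mathcal U$, the coordinate $r$ is at least the radius of the front for the same value of $\alpha$. With $\delta:=1/168$, we deduce from \eqref{R2} that in $\mathcal U$
\begin{equation}\label{sliver}
0<\widehat T-\alpha\le\delta r^2,\qquad r\le1+\delta,\qquad\widehat T-\beta\le3r .
\end{equation}
For $\lambda>0$ define
\[
\Theta:=2\delta^{1/4}(\widehat T-\alpha)^{1/4}+2\delta^{1/2}(\widehat T-\beta)^{1/2},\qquad
\tf:=\mp\cos\vartheta-\Theta+\frac\lambda{\widehat T-\alpha}+\frac\lambda{t_2-t}.
\]
We take the upper sign for the solution with velocity $u_1+\e g_1$, and the lower sign for the original one. By \eqref{sliver},
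\[
0<\Theta\le2(1+\sqrt3)(\delta r)^{1/2}<\tfrac12,\qquad \tf_\alpha\ge\tfrac12\delta^{-1/2}r^{-3/2},\qquad\tf_\beta\ge\delta^{1/2}(3r)^{-1/2}.
\]
Consequently $\partial_t\tf>0$ and
\[
\lp{d\tf}{d\tf}=-4\tf_\alpha\tf_\beta+\frac{\sin^2\vartheta}{r^2}\le\Big(1-\frac2{\sqrt3}\Big)\frac1{r^2}<0 .
\]
The set $K:=\{\tf\le-\frac34\}\subset\mathcal U$ is compact, and $\pm\cos\vartheta>\frac14$ on $K$. So the perturbed data agree near $K\cap\{t=0\}$ with those of the chosen radial solution. By Lemma \ref{lem:uniq}, every classical solution of the perturbed problem coincides with that radial solution near $K$. Each point of $\mathcal U$ with $\pm\cos\vartheta\ge\frac34$ belongs to $K$ when $\lambda$ is small. This proves (2).

Finally, the front of a classical solution in $[0,T_\e]$ would have bounded curvature, whereas the first arc has curvature $1/R_\e(t)$. This proves (3).
\end{proof}

\appendix

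\section{A local uniqueness result}\label{app}

Here we prove finite speed of propagation near a moving front. Only one of the two solutions is assumed to have positive speed. We say that two solutions coincide near a point if their debonded regions and their displacements agree in a neighbourhood of it.

\begin{lemma}\label{lem:uniq}
Let $(u,\cO)$ and $(\tilde u,\widetilde\cO)$ be classical solutions in $[t_0,t_1)$ with the same $f,\kappa,w$. Let $\mathcal U$ be a relatively open subset of $\overline\cO$. Let $\tf$ be a smooth function with $\lp{d\tf}{d\tf}<0$ and $\partial_t\tf>0$ on $\mathcal U$. Suppose that, for some $c_0$, the set $K:=\{Y\in\mathcal U\,|\,\tf(Y)\le c_0\}$ is compact and $\omega>0$ on $K\cap\Gamma$. Suppose also that the initial fronts, displacements and velocities agree near $K\cap\{t=t_0\}$. Then the two solutions coincide near every point of $K$.
\end{lemma}

\begin{proof}
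The points of $K$ near which the solutions do not coincide form a compact set. Suppose that it is not empty, and let $Y_0$ minimise $\tf$ on it. Then the solutions coincide near all the points of $\mathcal U$ where $\tf<\tf(Y_0)$.

Assume first that $Y_0\in\Gamma$. Either $Y_0$ lies on $\{t=t_0\}$, or it is a limit of points of $\Gamma$ with smaller $\tf$. In both cases $Y_0\in\widetilde\Gamma$, the two regions lie on the same side, and $du=d\tilde u\ne0$ at $Y_0$. Hence both fronts move near $Y_0$, and both solutions satisfy \eqref{bern} there. After a rotation, and possibly a change of sign of $u,\tilde u,f$, we may assume that $u>0$ in $\cO$ near $Y_0$ and that $\nabla u(Y_0)$ points in the direction of increasing $x_1$.

We use the displacement as an independent variable $z\ge0$, writing $x_1=\Xi(t,x_2,z)$ for the first solution and $x_1=\widetilde\Xi(t,x_2,z)$ for the second. Both functions are of class $C^2$. They solve the Euler--Lagrange equation of
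\[
\mathcal L=\frac{1+\Xi_{x_2}^2-\Xi_t^2}{2\,\Xi_z}+\big(\kappa(t,\Xi,x_2)-z\,f(t,\Xi,x_2)\big)\,\Xi_z .
\]
On $\{z=0\}$ they satisfy the natural boundary condition $\partial\mathcal L/\partial\Xi_z=0$, which is \eqref{bern}. Let $U:=\widetilde\Xi-\Xi$, and in this proof put $jU:=(\partial U,U)$. Subtracting the equations, we get
\[
\partial_i(HjU)^i=(HjU)^*,\qquad(HjU)^z=0\ \text{ on }\{z=0\}.
\]
Here $i\in\{t,x_2,z\}$, the index $*$ denotes the last component, and $H$ is the average of the Hessian of $\mathcal L$ along the segment from $j\Xi$ to $j\widetilde\Xi$. Thus $H$ is symmetric and of class $C^1$. At $Y_0$, its principal part acts on covectors $(\xi_t,\xi_2,\xi_z)$ as
\[
\Xi_z^{-1}\big[-(\xi_t+u_t\xi_z)^2+(\xi_2+u_{x_2}\xi_z)^2+(u_{x_1}\xi_z)^2\big].
\]
This is a positive multiple of the Minkowski form. The new coordinate field $\partial_t$ is timelike at $Y_0$, since $|\Xi_t|=\omega<1$ there.

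The current $J^i:=(HjU)^i\,U_t-\frac12\delta^i_t\,HjU\cdot jU$ satisfies
\[
\partial_iJ^i=-\tfrac12(\partial_tH)jU\cdot jU .
\]
Moreover $J^z=0$ on $\{z=0\}$, and, if $Y_0$ lies on $\{t=t_0\}$, then $J=0$ on this slice near $Y_0$. In the new coordinates put $\tf_1:=\tf+|\cdot-Y_0|^2$. Since $d\tf_1$ and $\partial_t$ are timelike and $\partial_t\tf_1>0$, near $Y_0$ we have
\[
-J^i\partial_i\tf_1\ge c|\partial U|^2-CU^2\qquad\text{with }c>0 .
\]
Let $\lambda:=(\tf(Y_0)+\delta-\tf_1)_+$ with $\delta>0$ small. Since $U=0$ where $\tf<\tf(Y_0)$, the function $\lambda U$ is supported within distance $\delta^{1/2}$ of $Y_0$, and $\lambda\le\delta$ on the support of $U$. Integrating $\partial_i(\lambda^2J^i)$ gives
\[
\int\lambda|\partial U|^2\le C\int\lambda U^2+C\delta\int\lambda|\partial U|^2 .
\]
On each $t$-line, $\lambda$ is nonincreasing, and $\lambda U$ is supported in an interval of length at most $C\delta$ at whose lower end $U$ vanishes. So $\int\lambda U^2\le C\delta^2\int\lambda U_t^2$. For small $\delta$ we conclude that $U=0$ near $Y_0$, a contradiction.

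Assume now that $Y_0\in\cO$. Then also $Y_0\in\widetilde\cO$. This is clear if $Y_0$ lies on $\{t=t_0\}$. Otherwise the points just below $Y_0$ belong to $\widetilde\cO$, and this set is nondecreasing in time. The same energy argument applies to $U=\tilde u-u$ in the original coordinates, with $H$ the Minkowski form. The edge gives no boundary term, because $U_t=0$ there. Again we reach a contradiction.
\end{proof}

\begin{cor}\label{cor:uniq}
Let two classical solutions in $[t_0,t_1)$ have the same initial data and the same $f,\kappa,w$. If one of them has $\omega>0$ on its whole front, then they coincide.
\end{cor}

\begin{proof}
We may assume $t_1<\infty$. Apply Lemma \ref{lem:uniq} with $\tf=t+\sqrt{1+|x|^2}+(t_1-t)^{-1}$ and arbitrary $c_0$. The solutions coincide near every point of $\overline\cO$, so $\Gamma$ is open and closed in $\widetilde\Gamma$. Every point of $\widetilde\Gamma$ is joined to the initial front by a normal trajectory in $\widetilde\Gamma$, which cannot escape to infinity because its speed is less than $1$. Hence $\widetilde\Gamma=\Gamma$ and $\widetilde\cO=\cO$.
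\end{proof}

\end{document}
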